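\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,hmargin=1.25in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\HSpin}{\operatorname{HSpin}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[The Torsion Index of Half-Spin Groups]{A Short Proof of Upper Bounds on the Torsion Index of Half-Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baek and Devyatov proved that the torsion index of $\HSpin(2n)$ exceeds that of $\Spin(2n)$ by a factor of at most $2$, or at most $2^3$ for two exceptional families of $n$, and that the two indexes are often equal. We give a short proof of their theorem. After multiplying the flag variety by a projective space, the problem reduces to two determinants: one is triangular, and the other is evaluated modulo $2$. The argument also lowers the factor to $2^2$ for one exceptional family and shows that the indexes are equal for a set of even $n$ of density one.
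\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{index} $\ind(X)$ of a variety $X$ is the greatest common divisor of the degrees of its closed points. For a split semisimple group $G$ over a field $k$, the \emph{torsion index} $\tau(G)$ is the least common multiple of the numbers $\ind(E)$, where $E$ runs over the $G$-torsors over field extensions of $k$. We write $v_2$ for the $2$-adic valuation and put $\tau_2(G)=v_2(\tau(G))$.

Let $T\subset B\subset G$ be a split maximal torus and a Borel subgroup. Then $\ind(E)=\ind(E/B)$. Taking first Chern classes of the line bundles attached to characters gives a ring homomorphism $\varphi\colon S(T^*)\to\CH(G/B)$, and a theorem of Grothendieck \cite{Gro} (see also \cite[\S1]{Totaro_Spin}) states that
\begin{equation}\label{eq:gro}
\tau(G)=[\CH_0(G/B):\operatorname{Im}\varphi\cap\CH_0(G/B)].
\end{equation}

The torsion indexes of the spin groups are powers of $2$ and were determined by Totaro. We recall his result in the notation of \cite{BD}. All intervals below are intervals of integers. For $s\geq2$, put
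\begin{align*}
n_0&=\min\Big\{n\geq 1 \;\Big|\; \binom n2+1\geq2^{2s}\Big\},\\
m_0&=\min\{m\geq0 \mid 2m-\tau_2(\Spin(2m+2))>s-3\}.
\end{align*}
It is convenient to work with
\[
\delta(n)=n-1-\tau_2(\Spin(2n)).
\]

\begin{theorem}[{\cite[Theorem 0.1]{Totaro_Spin}}]\label{thm:totaro}
For $n=1,2,3,4$, the value of $\delta(n)$ is $0,1,2,2$, respectively. For $s\geq2$,
\[
\delta(n)=\begin{cases}
2s-2&\text{if } n\in(2^s,2^s+m_0],\\
2s-1&\text{if } n\in(2^s+m_0,n_0),\\
2s&\text{if } n\in[n_0,2^{s+1}].
\end{cases}
\]
\end{theorem}

We shall need the estimates
\begin{equation}\label{eq:estimates}
2^s+2^{s-2}<n_0\leq2^s+2^{s-1}\quad(s\geq2),\qquad m_0\leq s-3\leq2^{s-4}\quad(s\geq4).
\end{equation}
The first follows by substituting the two endpoints into $\binom n2+1$. The second holds because $2m-\tau_2(\Spin(2m+2))=m+\delta(m+1)>m$ for $m\geq1$.

Now let $n$ be even, so that the half-spin group $\HSpin(2n)$ is defined. For $n=4,6,8$ its torsion index is $2^3,2^2,2^6$, respectively. The first value comes from triality; for the other two, see \cite{Totaro_E8} and \cite[Appendix A]{BD}. For general $n$, Baek and Devyatov \cite[Theorem 1.2]{BD} compared $\tau(\HSpin(2n))$ with $\tau(\Spin(2n))$. We prove their theorem in the following slightly stronger form.

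\begin{theorem}\label{thm:main}
Let $n\geq4$ be even, with $n\in(2^s,2^{s+1}]$. Then
\[
1\leq\frac{\tau(\HSpin(2n))}{\tau(\Spin(2n))}\leq
\begin{cases}
2&\text{if } n\in(2^s,2^{s+1})\setminus\{3\cdot2^{s-1}\}\text{ or } n=6,\\
2^2&\text{if } n=4,\text{ or } n=3\cdot2^{s-1}\text{ with } s\geq3,\\
2^3&\text{if } n=2^{s+1}\text{ with } s\geq2.
\end{cases}
\]
For $s\geq3$, the equality $\tau(\HSpin(2n))=\tau(\Spin(2n))$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $n\in(2^s,2^s+m_0]\cup(2^s+2^{s-3},n_0)\cup(2^s+2^{s-1},2^{s+1})$;
\item[(ii)] $v_2(n)=1$ and $n\notin\{2^s+m_0+1,\,n_0\}$.
\end{enumerate}
It fails for at most $2s-1$ of the $2^{s-1}$ even integers in $(2^s,2^{s+1}]$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:basic} with Corollaries \ref{cor:general}, \ref{cor:small}, and \ref{cor:equal}.
\end{proof}

Every case of equality in \cite[Theorem 1.2]{BD} is contained in (i) or (ii). The improvements are the factor $2^2$ in place of $2^3$ for $n=3\cdot2^{s-1}$ with $s\geq4$, the equality at $n=2^s+2^{s-2}$, and the final count.

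The proof in \cite{BD} rests on relations in several subrings of the Chow ring of a two-step flag variety. It also uses the decomposable sets constructed inside Totaro's proof of Theorem \ref{thm:totaro}, subject to an additional condition. We use only the statement of Theorem \ref{thm:totaro} and classical facts, and we need no presentation of a Chow ring. The weights $x_i$ of the vector representation $V$ are not characters of the half-spin torus. However, if $h$ is the hyperplane class of $\mathbb P(V)$, then the classes $x_i+h$ descend to every twisted form of $G/B\times\mathbb P(V)$ defined by a half-spin torsor. We may therefore take any monomial, replace each $x_i$ by $x_i+h$, and compute a degree as a determinant.

Several ideas come from earlier work. The use of the $(2^a-1)$-th power of the half-spin weight to gain a factor $2^a$ is due to Totaro \cite{Totaro_Spin}. The classes $\binom{2n}{j}h^j$ in Lemma \ref{lem:descent} are analogues of classes used in the proof of \cite[Theorem 7.1]{Totaro_E8} and in \cite{BD}, and the class \eqref{eq:ctwo} is the analogue of $d_2$ in \cite{BD}. Proposition \ref{prop:rank}, apart from its refinement for $v_2(n)=1$, is in essence a bound on the degree needed to partially split an algebra with a quadratic pair. Such degrees were determined for generic algebras by Karpenko \cite{Kar}; our proof does not use his results.

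\section{Preliminaries}

Subsection \ref{sub:degree} expresses degrees on the flag variety of type $D_n$ by coefficients of polynomials. Subsection \ref{sub:descent} turns such coefficients into bounds for the half-spin group. The coefficient of a monomial $u$ in $f$ is denoted by $[u]f$. The sum of the binary digits of $j$ is denoted by $S_2(j)$, so that $v_2(j!)=j-S_2(j)$. Powers of $2$ include $1$.

\subsection{Degrees on the flag variety of type $D_n$}\label{sub:degree}

Let $n\geq3$, let $\tilde G=\Spin(2n)$, and let $X$ be its variety of Borel subgroups, of dimension $n(n-1)$. The character lattice $\tilde T^*$ is generated by $x_1,\dots,x_n$ and $y=(x_1+\dots+x_n)/2$. We use the same letters for their images in $\CH^1(X)$. For a power series $f$ in $x_1,\dots,x_n$, put
\[
I_n(f)=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,\big[x_1^{2\sigma(1)-2}\cdots x_n^{2\sigma(n)-2}\big]f.
\]
This depends only on the component of $f$ of degree $n(n-1)$, and
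\begin{equation}\label{eq:det}
I_n\big(f_1(x_1)\cdots f_n(x_n)\big)=\det\big([x^{2j-2}]f_i(x)\big)_{1\leq i,j\leq n}.
\end{equation}

Let $f\in S(\tilde T^*)$ be homogeneous of degree $n(n-1)$, and let $W$ be the Weyl group. The classical degree formula \cite{Dem} says that $\sum_{w\in W}\det(w)\,w(f)$ is $\deg\varphi(f)$ times the product of the positive roots, which we take to be $\prod_{i<j}(x_j^2-x_i^2)$. Compare the coefficients of $x_2^2x_3^4\cdots x_n^{2n-2}$. The $2^{n-1}$ sign changes in $W$ have determinant $1$ and fix every monomial with even exponents, so
\begin{equation}\label{eq:degree}
\deg\varphi(f)=2^{n-1}I_n(f).
\end{equation}

\subsection{Zero-cycles for the half-spin group}\label{sub:descent}

For the rest of the paper, $n\geq4$ is even and $q=2^{v_2(n)}$. We have $G=\HSpin(2n)=\tilde G/\mu$, where $\mu\simeq\mu_2$ is the central subgroup on which $y$ is trivial and every $x_i$ is nontrivial. Put
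\[
\delta'(n)=n-1-\tau_2(\HSpin(2n)).
\]

\begin{lemma}\label{lem:basic}
We have $\delta'(n)\leq\delta(n)$ and $\tau(G)/\tau(\tilde G)=2^{\delta(n)-\delta'(n)}$.
\end{lemma}
\begin{proof}
Since $2\tilde T^*\subset T^*\subset\tilde T^*$, formula \eqref{eq:gro} gives $\tau(\tilde G)\mid\tau(G)\mid2^{n(n-1)}\tau(\tilde G)$.
\end{proof}

For $m\in[1,n]$, define
\[
\varepsilon(m)=\begin{cases}0&\text{if } m=1\text{ and } q=2,\\ v_2\binom{2n}{m+1}&\text{otherwise.}\end{cases}
\]
As $2n$ is an odd multiple of $2q$, Kummer's theorem gives $\varepsilon(2q-1)=0$.

\begin{lemma}\label{lem:descent}
Let $m\in[1,n]$, and let $f$ be a homogeneous integral polynomial of degree $n(n-1)+m$ in $n+1$ variables. Put
\[
f_m=[h^m]\,f(y,x_1+h,\dots,x_n+h)\in S(\tilde T^*).
\]
Then $\delta'(n)\geq-v_2(I_n(f_m))-\varepsilon(m)$.
\end{lemma}
\begin{proof}
Let $V$ be the $2n$-dimensional vector representation of $\tilde G$. Since $\mu$ acts on $V$ by its nontrivial character, $G$ acts on $Z=X\times\mathbb P(V)$. Let $A\subset\CH(Z)$ be the subring generated by the Chern classes of $G$-equivariant vector bundles. For any $G$-torsor $E$, these bundles descend to the twisted form $(E\times Z)/G$ of $Z$, which maps to $E/B$. Hence the degree of every zero-cycle in $A$ is divisible by $\ind(E/B)$ for all $E$, and thus by $\tau(G)$.

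Let $h=c_1(\mathcal O_{\mathbb P(V)}(1))$. The classes $y$, $2h$, and $x_i+h$ lie in $A$, because $\mu$ acts trivially on the corresponding $\tilde G$-equivariant line bundles. The Chern classes $\binom{2n}jh^j$ of the tangent bundle of $\mathbb P(V)$ also lie in $A$. Furthermore, $\sum x_i^2=-c_2(V\otimes\mathcal O_X)=0$ in the torsion-free ring $\CH(X)$, so $\sum_{i<j}x_ix_j=2y^2$ and
\begin{equation}\label{eq:ctwo}
\sum_{i<j}(x_i+h)(x_j+h)=2y^2+(n-1)\,y\cdot2h+\binom n2h^2.
\end{equation}
Therefore $\binom n2h^2\in A$.

It follows that $\nu h^{2n-1-m}\in A$ for some integer $\nu$ with $v_2(\nu)=\varepsilon(m)$: take $\nu=\binom n2^{n-1}$ if $m=1$ and $q=2$, and $\nu=\binom{2n}{m+1}$ otherwise. By \eqref{eq:degree}, the zero-cycle
\[
\nu h^{2n-1-m}\,f(y,x_1+h,\dots,x_n+h)\in A
\]
has degree $2^{n-1}\nu I_n(f_m)$. So $\tau(G)$ divides this number, which gives the assertion.
\end{proof}

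\section{Main results}

We apply Lemma \ref{lem:descent} to two polynomials. The first comes from a spin group of smaller rank (Proposition \ref{prop:rank}), and the second is an explicit monomial (Proposition \ref{prop:monomial}). The three corollaries at the end compare the resulting bounds with Theorem \ref{thm:totaro}.

\begin{proposition}\label{prop:rank}
For $m\in[1,n-3]$, we have $\delta'(n)\geq\delta(n-m)-\varepsilon(m)$. In particular,
\begin{align}
\delta'(n)&\geq\delta(n-2q+1)&&\text{if $n$ is not a power of $2$},\label{eq:rankq}\\
\delta'(n)&\geq\delta(n-1)&&\text{if } q=2.\label{eq:ranktwo}
\end{align}
\end{proposition}
\begin{proof}
Put $r=n-m$. By \eqref{eq:gro} and \eqref{eq:degree} for $\Spin(2r)$, there is a homogeneous integral polynomial $g$ of degree $r(r-1)$ such that
\[
\bar g=g\big(\tfrac12(x_1+\dots+x_r),x_1,\dots,x_r\big)
\]
satisfies $v_2(I_r(\bar g))=-\delta(r)$. Take $f=g(y,x_1,\dots,x_r)\prod_{i>r}x_i^{2i-1}$.

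A monomial occurring in the definition of $I_n$ has degree at most $N=\sum_{i>r}(2i-2)$ in $x_{r+1},\dots,x_n$, with equality exactly when $\sigma$ preserves $(r,n]$. The coefficient of $h^l$ in $\prod_{i>r}(x_i+h)^{2i-1}$ is homogeneous of degree $N+m-l$ in these variables. Hence only $l=m$ contributes to $I_n(f_m)$, and in the factor coming from $g$ we may set $h=x_{r+1}=\dots=x_n=0$. Thus
\[
I_n(f_m)=I_r(\bar g)\cdot\det\left(\binom{2i-1}{2j-2}\right)_{r<i,j\leq n}.
\]
This matrix is triangular with odd diagonal entries $2i-1$, so Lemma \ref{lem:descent} gives the inequality. The two special cases are $m=2q-1$, where $n\geq3q$, and $m=1$.
\end{proof}

The next lemma supplies the exponents of our monomial.

\begin{lemma}\label{lem:sets}
Let $0\leq b<c$ be integers. There are disjoint sets $R,C\subset[0,2^c+2^b)$ with $|R|=|C|\leq2^b+1$ such that exactly one bijection $\pi\colon R\to C$ has all its differences $\pi(i)-i$ equal to powers of $2$, and
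\begin{equation}\label{eq:weight}
\sum_{i\in R}\big(2\pi(i)-2i-1\big)=2^{b+c+1}-1.
\end{equation}
\end{lemma}
\begin{proof}
For $b=0$, take $R=\{0\}$ and $C=\{2^c\}$. For $b\geq1$, take
\[
R=[0,2^b],\qquad C=\{3\cdot2^{b-1}\}\cup[2^c,2^c+2^b).
\]
If $j\in C$ exceeds $2^c$, then $2^{c-1}<j-i<2^{c+1}$ for all $i\in R$, which forces $j=\pi(j-2^c)$. It remains to match $\{0,2^b\}$ with $\{3\cdot2^{b-1},2^c\}$, and the only possibility is $\pi(0)=2^c$, $\pi(2^b)=3\cdot2^{b-1}$. The sum in \eqref{eq:weight} is then $2^b(2^{c+1}-1)+(2^b-1)$.
\end{proof}

\begin{proposition}\label{prop:monomial}
Let $0\leq b<c$ be integers with $n\geq2^c+2^b$ and $n-2q>2^{b+1}$. Then $\delta'(n)\geq b+c+1$.
\end{proposition}
\begin{proof}
Put $m=2q-1$ and $d=2^{b+c+1}-1$, and let $R,C$ be as in Lemma \ref{lem:sets}. By the hypotheses, we can choose a set $F\subset[0,n)$ of $m$ elements disjoint from $R\cup C$. Let $\alpha_1,\dots,\alpha_n$ be the $n$ numbers
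\[
2i\quad\big(i\in[0,n)\setminus(C\cup F)\big),\qquad 2i+1\quad(i\in R\cup F).
\]
By \eqref{eq:weight}, their sum is $n(n-1)+m-d$. Take $f=y^d\prod x_i^{\alpha_i}$, and consider
\[
D=\det\big([x^{2j-2}]\,e^x(x+h)^{\alpha_i}\big)_{1\leq i,j\leq n}\in\Q[h].
\]
Since $\prod e^{x_i}=e^{2y}$, formula \eqref{eq:det} gives $[h^m]D=\frac{2^d}{d!}I_n(f_m)$. Here $v_2(2^d/d!)=S_2(d)=b+c+1$, and $\varepsilon(m)=0$. By Lemma \ref{lem:descent}, it is enough to show that $[h^m]D$ is a $2$-adic unit.

The $i$-th row of the matrix lists the coefficients of the even part (in $x$) of $e^x(x+h)^{\alpha_i}$ modulo $x^{2n}$. Dividing by the even series $\cosh x$ is a unitriangular column operation, so we may replace $e^x$ by $1+\tanh x$. Recall that
\[
x\tanh x=\sum_{j\geq1}\frac{2^{2j}(2^{2j}-1)B_{2j}}{(2j)!}\,x^{2j},
\]
where the Bernoulli numbers satisfy $v_2(B_{2j})=-1$ by the von Staudt--Clausen theorem. The coefficient of $x^{2j}$ therefore has valuation $S_2(j)-1$. So the new matrix is $2$-integral, and $x\tanh x\equiv x^2+x^4+x^8+\cdots\pmod2$.

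We now compute $D$ in $\Lambda=\mathbb F_2[h]/(h^{2q})$, viewing the rows as elements of $\Lambda[x^2]/(x^{2n})$. Put
\[
z=(x+h)^2=x^2+h^2,\qquad w=h+h^2+h^4+\cdots.
\]
Then $z^n=(x^{2q}+h^{2q})^{n/q}=0$, and passing to the basis $1,z,\dots,z^{n-1}$ is again unitriangular. The row with exponent $2i$ is $z^i$, and the row with exponent $2i+1$ is
\[
(h+x\tanh x)\,z^i=(w+z+z^2+z^4+\cdots)\,z^i.
\]
Expanding along the rows $z^i$, we obtain
\[
D=\det(t_{ij})_{i\in R\cup F,\ j\in C\cup F},\qquad
t_{ij}=\begin{cases}w&\text{if } j=i,\\ 1&\text{if $j-i$ is a power of $2$},\\ 0&\text{otherwise.}\end{cases}
\]
The entry $w$ occurs only at the $m$ places $(i,i)$ with $i\in F$. Hence this determinant is a polynomial in $w$ over $\mathbb F_2$ of degree at most $m$. Its coefficient of $w^m$ is $\det(t_{ij})_{i\in R,\,j\in C}$, which equals $1$ by Lemma \ref{lem:sets}.

Finally, $w^j$ is a product of $S_2(j)$ factors $w^{2^l}=h^{2^l}+h^{2^{l+1}}+\cdots$, so every exponent of $h$ in $w^j$ has binary digit sum at most $S_2(j)$. As $m+1$ is a power of $2$, we have $S_2(j)<S_2(m)$ for $j<m$. Therefore $[h^m]D=[h^m]w^m=1$ in $\mathbb F_2$.
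\end{proof}

\begin{corollary}\label{cor:general}
Let $s\geq3$, and let $n\in(2^s,2^{s+1})$ be even. Then
\[
\delta'(n)\geq\begin{cases}
2s&\text{if } n>2^s+2^{s-1},\\
2s-1&\text{if } n\in(2^s+2^{s-3},2^s+2^{s-1}),\\
2s-2&\text{otherwise.}
\end{cases}
\]
Consequently, $\delta(n)-\delta'(n)$ is at most $2$ for $n=3\cdot2^{s-1}$, is at most $1$ for all other $n$, and is $0$ in case \textup{(i)} of Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
If $n\in(2^s+2^{s-3},2^s+2^{s-2})$, then $2\leq q\leq2^{s-4}$ and $n-q\geq2^s+2^{s-3}$. By \eqref{eq:estimates}, we get $n-2q\geq2^s+2^{s-4}\geq2^s+m_0$, so \eqref{eq:rankq} gives $\delta'(n)\geq2s-1$. For the other values of $n$, apply Proposition \ref{prop:monomial} as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
\text{range of } n&\text{upper bound for } q&(b,c)&b+c+1\\ \hline
(2^s,\,2^s+2^{s-3}]&2^{s-3}&(s-2,\,s-1)&2s-2\\ \hline
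{[2^s+2^{s-2},\,2^s+2^{s-1})}&2^{s-2}&(s-2,\,s)&2s-1\\ \hline
\{2^s+2^{s-1}\}&2^{s-1}&(s-3,\,s)&2s-2\\ \hline
(2^s+2^{s-1},\,2^{s+1})&2^{s-2}&(s-1,\,s)&2s\\ \hline
\end{array}
\]
In each row, the first two columns give $n\geq2^c+2^b$ and $n-2q>2^{b+1}$. The last assertion follows from Theorem \ref{thm:totaro}, the bounds on $n_0$ in \eqref{eq:estimates}, and Lemma \ref{lem:basic}.
\end{proof}

\begin{corollary}\label{cor:small}
The difference $\delta(n)-\delta'(n)$ is at most $1$ for $n=6$, at most $2$ for $n=4$, and at most $3$ for $n=2^{s+1}$ with $s\geq2$.
\end{corollary}
\begin{proof}
Proposition \ref{prop:rank} with $m=1$ gives $\delta'(6)\geq\delta(5)=\delta(6)-1$ and $\delta'(4)\geq\delta(3)-v_2\binom82=\delta(4)-2$. For $n=2^{s+1}$ with $s\geq2$, take $m=2^{s-1}-1$. Then $\varepsilon(m)=v_2\binom{2^{s+2}}{2^{s-1}}=3$ by Kummer's theorem, and $\delta(n-m)=\delta(n)$ because $n-m>n_0$.
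\end{proof}

\begin{corollary}\label{cor:equal}
Let $s\geq3$. Then $\delta'(n)=\delta(n)$ in case \textup{(ii)} of Theorem \ref{thm:main}, and also for all but at most $2s-1$ even integers $n\in(2^s,2^{s+1}]$.
\end{corollary}
\begin{proof}
In case (ii), Theorem \ref{thm:totaro} gives $\delta(n-1)=\delta(n)$, and we apply \eqref{eq:ranktwo}.

Now suppose that $n<2^{s+1}$ and $\delta'(n)<\delta(n)$. Then $n>2^s+m_0$ by Corollary \ref{cor:general}, so $\delta$ is constant on $[j,n]$ for some $j\in\{2^s+m_0+1,n_0\}$ with $j\leq n$. By \eqref{eq:rankq}, we must have $n\in[j,j+2q-2]$, and this interval contains at most one odd multiple of $q$. There are two choices of $j$ and $s-1$ choices of $q$. Together with $n=2^{s+1}$, this leaves at most $2s-1$ exceptions.
\end{proof}

\begin{remark}
The smallest case of equality not covered by \cite[Theorem 1.2]{BD} is $n=10$. Here Proposition \ref{prop:monomial} applies with $R=\{0,1,2\}$, $C=\{3,8,9\}$, $F=\{4,5,6\}$, and $d=31$, and it gives $\tau(\HSpin(20))=\tau(\Spin(20))=2^4$.
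\end{remark}

\end{document}
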